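\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Zak}{\operatorname{Zak}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\co}{\mathit{co}}

\title[Rigidity for arbitrary rotation numbers]{Rigidity of cubic Siegel and Cremer polynomials with arbitrary rotation number}
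\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a combinatorial rigidity theorem for cubic polynomials with an irrationally indifferent fixed point, with no arithmetic condition on the rotation number. The combinatorics of such a map is recorded by an angle. We show that every angle outside an explicit set of Hausdorff dimension zero is realized by exactly one map, and that the slice of the connectedness locus is locally connected at that map. We also identify the part of the slice that corresponds to non-periodic infinite bubble rays with the matching part of the quadratic Julia set. For bounded type rotation numbers these results are due to Yang and Zhang.
\end{abstract}

\maketitle

\section{Introduction}

A polynomial is \emph{combinatorially rigid} if it can be recovered, up to an affine change of coordinate, from the position of its critical orbits in a topological model of its dynamics. Starting with Yoccoz's theorem on non-renormalizable quadratic polynomials \cite{Hu}, such results have been proved with puzzles. An irrationally indifferent fixed point is a serious obstacle to this method. The puzzle has to pass through the set on which the map rotates, and the geometry of that set depends on the arithmetic of the rotation number.

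Fix an irrational $\theta\in\R/\Z$, and consider the family
\begin{equation}\label{eq.family}
f_a(z):=e^{2\pi i\theta}z\Big(1-\frac{1+a}{2}z+\frac a3z^2\Big),\qquad a\in\C .
\end{equation}
For $a\ne0$, the map $f_a$ is a cubic polynomial with critical points $1$ and $c:=1/a$, and it is conjugate to $f_{1/a}$. Every cubic polynomial with a fixed point of rotation number $\theta$ is conjugate to some $f_a$. The map $q_\theta:=f_0$ is quadratic. Let $\cC(\theta)$ be the set of $a\neq0$ for which the Julia set $J(f_a)$ is connected.

For $\theta$ of bounded type, Yang and Zhang \cite{YaZh} proved that the non-renormalizable maps in \eqref{eq.family} are combinatorially rigid. They deduced that, up to symmetry, the closure of the set of these maps is homeomorphic to the filled Julia set $K(q_\theta)$ with its Siegel disk removed. (Their parameter $b$ is related to ours by $a=b^{-2}$.) In this paper $\theta$ is an arbitrary irrational number. In particular, $0$ may be a Cremer point.

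Let us describe the combinatorics; the details are in \S\ref{sec.cubic} and \S\ref{sec.puzzle}. The \emph{Zakeri locus} $\Zak(\theta)$ consists of the limits of cubic polynomials whose rotation numbers are of bounded type and tend to $\theta$, and whose Siegel boundaries contain both critical points. Let $\cU$ be the component of $\C\setminus\Zak(\theta)$ containing $0$. For $a\in\cU$, the role of the closed Siegel disk is played by an invariant continuum $H_a\ni0,1$. Chains of preimages of $H_a$, together with external rays, cut the plane into $2^m$ sectors of depth $m$. These are labeled by the dyadic intervals of length $2^{-m}$.

We say that $f_a$ has \emph{address} $s\in\R/\Z$ if $J(f_a)$ is connected and, at each depth, $c$ lies in the sector whose label contains $s$. Two maps with the same address are \emph{combinatorially equivalent}. Let $\cX_s\subset\cU$ be the set of parameters with address $s$. Let $X_s$ be the set of points of $K(q_\theta)$ that lie in the corresponding sectors of $q_\theta$.

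Angles are iterated by doubling, and $\omega(s)$ is the limit set of the orbit of $s$. Let $\Lambda_\theta$ be the invariant Cantor set on which doubling has rotation number $\theta$ (see \cite{BuSe}). Set
$$
E_\theta:=\{s \;|\; 2^ks\in\Lambda_\theta\cup\{0\}\text{ for some }k\ge0\}.
$$

\begin{thm}[Rigidity Theorem]\label{thm.main}
Let $\theta$ be any irrational number. Let $s$ be a non-periodic angle with $\omega(s)\not\subset E_\theta$. Then exactly one parameter has address $s$. In particular, combinatorially equivalent maps with this address are conformally conjugate. Moreover, $\cC(\theta)$ is locally connected at this parameter.
\end{thm}

The hypothesis holds for every recurrent non-periodic angle outside $\Lambda_\theta$. The angles for which it fails form a set of Hausdorff dimension zero (Lemma \ref{lem.dim}).

The second theorem needs no condition on $\omega(s)$. Let $A_\theta$ be the set of non-periodic angles outside $E_\theta$. When $\theta$ is of bounded type, these are the addresses of the maps covered by the general case of the rigidity theorem of Yang and Zhang \cite[\S7]{YaZh}, apart from those whose critical point lies on the puzzle graph.

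\begin{thm}\label{thm.model}
For every irrational $\theta$, there is a homeomorphism
$$
\Psi:\bigcup_{s\in A_\theta}\cX_s\longrightarrow\bigcup_{s\in A_\theta}X_s\ \subset J(q_\theta)
$$
with $\Psi(\cX_s)=X_s$ for all $s\in A_\theta$. On each $\cX_s$, it is the restriction of a quasiconformal map.
\end{thm}

So every map with address in $A_\theta$ is determined by one point of the quadratic Julia set. Whether the address alone determines it is a question about $q_\theta$ only.

\begin{cor}\label{cor.main}
If $J(q_\theta)$ is locally connected, then every $s\in A_\theta$ is the address of exactly one parameter.
\end{cor}

These results fall short of rigidity for all non-renormalizable maps in two respects. First, we do not treat maps with address in $E_\theta$, nor maps without an address, such as those in $\Zak(\theta)$ or those for which $c$ is mapped into $H_a$. Second, when $\omega(s)\subset E_\theta$ and $J(q_\theta)$ is not locally connected, we do not decide whether $X_s$ is a point.

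\subsection{History and strategy of the proof}
The bounded type slices were first studied by Zakeri \cite{Za}. Models of their central part appear in \cite{BlOvShTi} and \cite{YaZh}. Drach and Yang \cite{DrYa} extended the rigidity theorem of \cite{YaZh} to all degrees, again for bounded type. Parabolic slices are treated in \cite{Zh}. For arbitrary $\theta$, Buff and Henriksen \cite{BuHe} found quasiconformal copies of $J(q_\theta)$ in the renormalizable part of the slice. Dudko and Lyubich \cite{DuLy} constructed the \emph{Mother Hedgehog} of $q_\theta$, and Dudko, Luo and Zhang \cite{DuLuZh} did the same on the Zakeri locus. We know of no earlier rigidity theorem for non-renormalizable cubic polynomials with a Cremer point.

We approximate $\theta$ by numbers of bounded type and pass to the limit in the parameter puzzle of \cite{YaZh}. The difficulty is that nested parameter pieces might collapse onto one another, or onto the Zakeri locus. The a priori bounds used in \cite{YaZh} depend on the bound for the continued fraction, so they cannot prevent this. We replace them by a qualitative argument. The maximum principle carries the injectivity statement of \cite{DuLuZh} from the Zakeri locus to all relevant parameters (Lemma \ref{lem.hedgehog}); reductions to the Zakeri locus in a similar spirit appear in \cite{BuChRo}. Injectivity shows that bubbles of only finitely many generations can accumulate at one point (Lemma \ref{lem.gen}). This is enough to rule out a collapse (Proposition \ref{prop.parapuzzle}).

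From there we use classical ideas. The counting of children in \S\ref{sec.tools} is due to Branner--Hubbard \cite{BrHu} and Yoccoz \cite{Hu}. The transfer to the parameter plane by holomorphic motions is due to Shishikura (see \cite{Ro}).

\subsection{Outline of the paper}
In \S\ref{sec.cubic} we construct the sets $H_a$. The dynamical puzzle is defined in \S\ref{sec.puzzle}, and the parameter puzzle is obtained in \S\ref{sec.para}. In \S\ref{sec.tools} we prove two facts about binary expansions. Theorem \ref{thm.main} is proved in \S\ref{sec.rigidity}. Theorem \ref{thm.model} and Corollary \ref{cor.main} are proved in \S\ref{sec.model}.

\section{The Cubic Neutral Polynomials}\label{sec.cubic}

Write $q:=q_\theta$. For $a\neq0$, let $v:=f_a(c)$ be the free critical value, and let $\co$ be its other preimage. Let $G$ be the Green function of $f_a$ and $\phi_a$ its B\"ottcher coordinate, which is defined up to sign. We omit $a$ from the notation when it is clear. The following facts are standard.

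\begin{enumerate}
\item[(F1)] Let $\cA$ be the set of $a\ne0$ for which $c$ escapes. The map $a\mapsto\phi_a(\co)^2$ is a conformal isomorphism from $\cA$ onto $\{|w|>1\}$, with a pole at $0$. In particular, $\cC(\theta)$ is connected. For $a\in\cA$, the set $\{G<G(c)\}$ has two components. On the one containing $1$, the map $f_a$ is quadratic-like and hybrid equivalent to $q$. See \cite{BuHe}.

\item[(F2)] A holomorphic motion over a simply connected hyperbolic domain extends to a motion $h$ of $\C$ \cite{Sl}. Motions of $\C$ fixing $0$ and $1$ form a normal family, and the dilatation of $h_a$ is locally bounded in $a$. If $\varphi$ is holomorphic, then $a\mapsto h_a^{-1}(\varphi(a))$ is constant or locally quasiregular, and its dilatation at $a$ is at most that of $h_a$. See \cite{Ro,Sh}.

\item[(F3)] (Shrinking Lemma \cite{LyMi}.) Let $V$ be a domain that is not contained in a rotation domain, and let $V'\Subset V$. Consider the components of $f^{-r}(V)$ that are mapped with degree at most some fixed $d$. The components of $f^{-r}(V')$ inside them have diameters tending to $0$ as $r\to\infty$.

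\item[(F4)] A fixed external ray that contains no critical point lands at a repelling or parabolic fixed point. If the point is repelling, then the closure of the ray varies continuously under perturbation of the polynomial \cite{GoMi}.

\item[(F5)] By Ma\~n\'e's theorem \cite{Ma}, $f_a$ has a recurrent critical point in its Julia set. So $f_a$ has no parabolic cycle if $a=0$, if $c$ escapes, or if $c$ is strictly preperiodic.
\end{enumerate}

\subsection{Hedgehogs}
A \emph{hedgehog} of $f$ is a non-degenerate full continuum containing $0$ that $f$ maps homeomorphically onto itself. Fix irrational numbers $\theta_n\to\theta$ whose continued fractions end in $1,1,1,\dots$. Objects associated with $\theta_n$ carry the subscript $n$. Thus $D_{n,a}$ is the Siegel disk of $f_{n,a}$.

\begin{thm}\label{thm.MH}
Let $\theta$ be irrational.
\begin{enumerate}
\item[(i)] \emph{(\cite{DuLy}; see also \cite[\S1]{DuLi} and \cite[\S1]{DuLuZh}.)} The map $q$ has a unique hedgehog $H$ with the critical point on its boundary. It is the Hausdorff limit of the disks $\overline{D_{n,0}}$.
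\item[(ii)] \emph{(\cite[Theorem A]{DuLuZh}.)} For $a\in\Zak(\theta)$, the map $f_a$ has a unique hedgehog $H(f_a)$ with a critical point on its boundary, and it contains both critical points. If $a_n\in\Zak(\theta_n)$ and $a_n\to a$ along a subsequence, then every limit point of the disks $\overline{D_{n,a_n}}$ lies in $H(f_a)$.
\end{enumerate}
\end{thm}

By \cite{Za}, the set $\cZ_n:=\Zak(\theta_n)$ is a Jordan curve, and it bounds $\cU_n$. For $a\in\overline{\cU_n}$, the orbit of $1$ is dense in $\partial D_{n,a}$. Over $\cU_n$, the closed Siegel disk moves holomorphically, respecting the dynamics, and does not contain $c$. The curves $\cZ_n$ lie in a fixed compact subset of $\C^*$. By the maximum principle, the disks $D_{n,a}$ with $a\in\overline{\cU_n}$ are uniformly bounded.

Pass to a subsequence such that $\cZ_n\to\cZ$ and $\overline{\cU_n}\to\widehat\cU$ in the Hausdorff metric. Every compact subset of $\widehat\cU\setminus\cZ$ lies in $\cU_n$ for large $n$. By (F2), we may assume that the motions of the Siegel disks converge on each component of $\widehat\cU\setminus\cZ$.

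For $a\in\widehat\cU$, let $H_a$ be the set of all limit points of sequences $z_n\in\overline{D_{n,a_n}}$, where $a_n\in\overline{\cU_n}$ and $a_n\to a$. Then $H_a$ is compact, $f_a(H_a)=H_a$, and $H_a$ depends upper semicontinuously on $a$. Over each component of $\widehat\cU\setminus\cZ$, it is the Hausdorff limit of the Siegel disks, and it moves holomorphically, respecting the dynamics. For $a\in\cZ$, we have $c\in H_a$.

\begin{lem}\label{lem.hedgehog}
For every $a\in\widehat\cU$, the map $f_a$ is injective on $H_a$, and $H_a$ contains no attracting or repelling periodic point.
\end{lem}

\begin{proof}
Suppose first that $a\in\cZ$. We show that $H_a\subset H(f_a)$. Let $z\notin H(f_a)$. By Runge's theorem, there is a polynomial $Q$ with $|Q|<1$ on $H(f_a)$ and $|Q(z)|>2$. By Theorem \ref{thm.MH}(ii), there is $\varepsilon>0$ such that $|Q|<1$ on $\overline{D_{n,b}}$ whenever $n$ is large, $b\in\cZ_n$ and $|b-a|<\varepsilon$. The subharmonic functions
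$$
u_{n,k}(b):=\log^+\big|Q(f_{n,b}^k(1))\big|
$$
are uniformly bounded on $\overline{\cU_n}$, and they vanish on the part of $\cZ_n$ within distance $\varepsilon$ of $a$.

Let $a_n\in\overline{\cU_n}$ tend to $a$. Then $\operatorname{dist}(a_n,\cZ_n)\to0$. By Beurling's estimate, the harmonic measure of the rest of $\cZ_n$, seen from $a_n$, tends to $0$. So $u_{n,k}(a_n)\to0$ uniformly in $k$. Hence $|Q|\le1+o(1)$ on $\overline{D_{n,a_n}}$, and $z\notin H_a$. This proves injectivity for $a\in\cZ$.

Next let $a$ lie in a component $\cV$ of $\widehat\cU\setminus\cZ$. Suppose that $z,w\in H_a$ have the same image. Their continuations $z(b),w(b)\in H_b$ have the same image under $f_b$ for all $b\in\cV$. By semicontinuity and the first case, $z(b)-w(b)\to0$ as $b\to\partial\cV\subset\cZ$. The maximum principle gives $z=w$.

An attracting cycle persists under perturbation together with a neighborhood in its basin, so it cannot meet $H_a$. Suppose that $p\in H_a$ is repelling of period $k$. Take $a_n\to a$ such that $\overline{D_{n,a_n}}$ accumulates at $p$. By injectivity, the inverse of $f_{n,a_n}^k|\overline{D_{n,a_n}}$ takes points near $p$ to points near $p$, uniformly for large $n$. So on a fixed small disk around $p$, it agrees with the contracting local inverse of $f^k_{n,a_n}$. Iterating it, we find a repelling periodic point in $\overline{D_{n,a_n}}$, which is impossible.
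\end{proof}

On the component of $\C\setminus\cZ$ containing $0$, the set $H_a$ is a holomorphic motion of $H$. So it is a hedgehog with $1$ on its boundary. By Hurwitz's theorem, it does not contain $c$. By Theorem \ref{thm.MH}(ii), this component is disjoint from $\Zak(\theta)$, and therefore it equals $\cU$. Note that $\cA\subset\cU$. For $a\in\cA$, the straightening in (F1) takes $H_a$ to $H$, by uniqueness. By analytic continuation, the sets $H_a$ with $a\in\cU$ do not depend on the choice of the $\theta_n$.

For a map of bounded type, the \emph{generation} of a point is the first time at which its orbit enters the closed Siegel disk. We say that $g$ is a \emph{limit generation} of the pair $(a,z)$ if, along a subsequence, there are $a_n\in\overline{\cU_n}$ and $z_n\in\C$ such that $(a_n,z_n)\to(a,z)$ and $z_n$ has generation $g$ for $f_{n,a_n}$.

\begin{lem}\label{lem.gen}
A pair $(a,z)$ has at most three limit generations.
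\end{lem}

\begin{proof}
Let $g_0$ be the smallest one. Then $f_a^j(z)\in H_a$ for all $j\ge g_0$. Let $g>g_0$ be another one, realized by $(a_n,z_n)$. The point $f_{n,a_n}^{g-1}(z_n)$ lies outside $\overline{D_{n,a_n}}$, and it has the same image as some $w_n\in\overline{D_{n,a_n}}$. By Lemma \ref{lem.hedgehog}, both points converge to $f_a^{g-1}(z)$. So $f_a^{g-1}(z)$ is a critical point lying in $H_a$. Such a critical point is not periodic, again by Lemma \ref{lem.hedgehog}. Hence this happens for at most two values of $g$.
\end{proof}

\section{Dynamical Bubble Rays and Puzzles}\label{sec.puzzle}

Throughout this section, $a\in\cU$. When $a=0$, conditions on $c$ and $v$ are void, and potentials $3^{-i}$ should be read as $2^{-i}$.

\subsection{The fixed bubble ray}
Let $B_0:=H_a$, and suppose that $v\notin B_0$. Choose a Jordan neighborhood of $B_0$ that avoids $v$. The component of its preimage containing $B_0$ is a double cover branched at $1$. Let $B_1$ be the image of $B_0$ under the deck involution. By injectivity, $B_0\cap B_1=\{x_1\}$, where $x_1:=1$.

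Inductively, suppose that $i\ge1$ and $v\notin B_i$. Let $x_{i+1}$ be the preimage of $x_i$ in $B_i$, and let $B_{i+1}$ be the component of $f^{-1}(B_i)$ containing $x_{i+1}$. Since $B_i$ is full and contains no critical value, $B_{i+1}$ is a full continuum mapped homeomorphically onto $B_i$. Since $1$ is not fixed, $x_2\notin B_0$, and so $B_2\cap B_0=\emptyset$. Applying iterates of $f$, we see that $B_i\cap B_{i+1}=\{x_{i+1}\}$, and that $B_i\cap B_j=\emptyset$ for $|i-j|\geq2$. If the construction never stops, we call $(B_i)_{i\ge0}$ the \emph{fixed bubble ray}.

\begin{lem}\label{lem.tame}
Suppose that $a=0$, or that $c$ escapes, or that $c$ is mapped to a repelling fixed point. Then the fixed bubble ray exists and converges to a repelling fixed point.
\end{lem}

\begin{proof}
By Lemma \ref{lem.hedgehog}, the orbit of $c$ never enters $H_a$. So the construction never stops, and $B_2$ is disjoint from the closure of the postcritical set. All inverse branches are therefore defined on a Jordan neighborhood of $B_2$. This neighborhood contains a precritical point, so (F3) gives $\diam B_i\to0$. The limit set of the $B_i$ is then a continuum of fixed points, hence a single fixed point.

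Pulling back a path from $x_2$ to $x_3$ in the neighborhood, we get a backward invariant path converging to this point. By the Snail Lemma \cite[\S16]{Mi}, the point is repelling or parabolic. By (F5), it is repelling.
\end{proof}

\subsection{Sectors}
Suppose that the fixed bubble ray converges to a repelling fixed point $\beta$, and that a fixed external ray $R$ lands at $\beta$. We then define the \emph{graph of depth $0$} and its \emph{tails} by
$$
\Gamma_0:=\bigcup_{j\ge0}B_j\cup\{\beta\}\cup R,\qquad
T_i:=\bigcup_{j\ge i}B_j\cup\{\beta\}\cup\big(R\cap\{G\le3^{-i}\}\big).
$$
The closed set $\Gamma_0$ is forward invariant. It does not separate the plane, since it is a chain of non-separating sets joined at single points.

If $\Gamma_m$ is defined and $v\notin\Gamma_m$, let $\Gamma_{m+1}$ be the component of $f^{-1}(\Gamma_m)$ containing $\Gamma_m$. The proof of the next lemma shows that $\Gamma_m$ contains $2^m$ external rays. We label them $j/2^m$ in their cyclic order, giving $R$ the label $0$.

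A \emph{dyadic interval of depth $m$} is an open interval $J=(j/2^m,(j+1)/2^m)$. The \emph{sector} $S_J=S_J(a)$ is the component of $\C\setminus\Gamma_m$ between the two corresponding rays. The \emph{puzzle piece} is $Y_J:=S_J\cap\{G<3^{-m}\}$. For $a=0$, the labels are the actual external angles, and $q$ maps each $S_J$ of positive depth conformally onto $S_{2J}$.

\begin{lem}\label{lem.sectors}
Let $a\ne0$ and $m\ge1$, and suppose that $\Gamma_m$ is defined. Then $c$ lies in a sector $S_J$ of depth $m$. We have $v\in S_{2J}$ and $\co\in S_{J+1/2}$. Every other sector $S_I$ of depth $m$ is mapped conformally onto $S_{2I}$.
\end{lem}

\begin{proof}
Join $v$ to $\infty$ by an arc $\gamma$ inside its sector $S$ of depth $m-1$. The preimage of $\gamma$ consists of two arcs issuing from $c$ and one arc issuing from $\co$. Its complement has two components $U'\supset\Gamma_{m-1}$ and $U''$, which are mapped onto $\C\setminus\gamma$ with degrees $2$ and $1$.

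The critical value $f(1)$ lies in $\Gamma_{m-1}$. So $\Gamma_m=f^{-1}(\Gamma_{m-1})\cap U'$, and each component of $\C\setminus(\Gamma_{m-1}\cup\gamma)$ has two conformal preimages in $U'$. On the rays, $f$ acts as a cyclic double cover fixing $R$, so it doubles the labels. These preimages are the sectors of depth $m$, except for the two preimages of $S\setminus\gamma$. To obtain the sectors, we add $\overline{U''}\ni c$ to one of these two, and the arc from $\co$ to the other.
\end{proof}

\begin{defn}
For a dyadic interval $J$ of depth $m\ge1$, let $\cY_J$ be the set of $a\in\cU\setminus\{0\}$ such that $\Gamma_m(a)$ is defined and $c\in Y_J(a)$. For a non-dyadic angle $s$, set
$$
\cX_s:=\bigcap_{J\ni s}\cY_J,\qquad X_s:=\bigcap_{J\ni s}Y_J(0).
$$
\end{defn}

If both fixed rays land at $\beta$, then they separate $c$ from $H_a$, and $c$ lies in a sector adjacent to $R$ at every depth. So the choice of $R$ is unambiguous on $\cY_J$ when $0\notin\overline J$.

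If $s$ is non-periodic and $a\in\cX_s$, then Lemma \ref{lem.sectors} and induction on $k$ give
\begin{equation}\label{eq.orbit}
f_a^k(c)\in Y_I(a)\quad\text{whenever }2^ks\in I .
\end{equation}

\begin{lem}\label{lem.stable}
Let $a_n\to a\in\cU$, with $a_n=0$ if $a=0$.
\begin{enumerate}
\item[(i)] Suppose that the fixed bubble ray of $f_a$ converges to a repelling fixed point $\beta\ne v$. Then the same holds for $f_{n,a_n}$ when $n$ is large, and its bubbles converge to the $B_i$ uniformly in $i$.
\item[(ii)] Suppose that $\Gamma_m(a)$ is defined, where $m\ge1$. Then $\Gamma_{n,m}(a_n)$ is defined for large $n$, and it converges to $\Gamma_m(a)$. The tails converge as well. Each compact subset of $S_J(a)$ lies in $S_{n,J}(a_n)$ for large $n$.
\end{enumerate}
The same statements hold if $\theta$ is kept fixed and only $a$ varies.
\end{lem}

\begin{proof}
We have $\overline{D_{n,a_n}}\to H_a$. Each $B_{i+1}$ is the image of $B_i$ under a univalent map defined on a neighborhood of $B_i$, and this map depends continuously on the polynomial. So each bubble converges. From some index on, the bubbles lie in a small disk around $\beta$ that avoids $v$, and they are obtained by iterating the contracting inverse branch. This persists under perturbation, which proves (i).

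For (ii), use (F4) for the ray, and then induct on $m$. The arc $\gamma$ in the proof of Lemma \ref{lem.sectors} stays disjoint from the perturbed graph. So does any path joining a compact subset of $S_J(a)$ to $\infty$ inside $S_J(a)$.
\end{proof}

\subsection{Nested pieces}
For a dyadic angle $e$, let $k(e)$ be the least $k$ with $2^ke=0$. We recall what the boundary of a sector looks like in the bounded type case. For $q$, the description follows from the local connectivity of the Julia set \cite{Pe}, since the rays landing on the Siegel boundary have their angles in $\Lambda_\theta$. It is carried over to $f_a$ by the conjugacy between the trees of bubbles in \cite[\S3]{YaZh}.

\begin{prop}\label{prop.bdd}
Let $\theta$ be of bounded type, let $J$ have depth $m\geq1$, and suppose that $\Gamma_m(a)$ is defined.
\begin{enumerate}
\item[(i)] The boundary of $S_J(a)$ consists of two external rays and an arc in the Julia set.
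\item[(ii)] The end of this arc corresponding to an endpoint $e$ of $J$ is mapped to $\beta$ in exactly $k(e)$ steps. Every other point of the arc has a finite generation $g$, and $2^g\overline J\cap\Lambda_\theta\ne\emptyset$.
\item[(iii)] Let $i>m+1$. The two ends, together with the boundary points of generation at least $i$ or of potential in $(0,3^{-i}]$, form two arcs, one through each end. The arc corresponding to $e$ first enters $\Gamma_0$ at time $k(e)$, and it is then contained in $T_{i-k(e)}$.
\end{enumerate}
\end{prop}

Return to an arbitrary $\theta$. Let $g(J)$ be the least $g\geq0$ such that $2^g\overline J$ meets $\Lambda_\theta$. The set $\Lambda_\theta$ consists of the angles whose orbits stay in a certain closed semicircle, and this semicircle depends continuously on the irrational number $\theta$ \cite{BuSe}. Hence, for fixed $J$ and large $n$, the generations occurring in Proposition \ref{prop.bdd} for $\theta_n$ are at least $g(J)$. If $s\notin E_\theta$, then
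\begin{equation}\label{eq.infty}
g(J)\to\infty\quad\text{and}\quad\min_{e\in\partial J}k(e)\to\infty\qquad\text{as $J$ shrinks to $s$.}
\end{equation}

\begin{lem}\label{lem.nested}
Suppose that $\Gamma_m(a)$ is defined for all $m$, and let $s\notin E_\theta$. Then for every $m$, all sufficiently small $J\ni s$ satisfy $\overline{Y_J(a)}\cap\Gamma_m(a)=\emptyset$.
\end{lem}

\begin{proof}
If not, then by compactness some point $z$ of zero potential lies in $\partial S_J(a)$ for all small $J\ni s$. Fix such a $J$. By Lemma \ref{lem.stable}, $z$ is a limit of points $z_n\in\partial S_{n,J}(a)$. There are two cases.

If infinitely many $z_n$ have the same generation, then $(a,z)$ has a limit generation that is at least $g(J)$.

Otherwise, along a subsequence, $z_n$ lies on the arc of Proposition \ref{prop.bdd}(iii) corresponding to an endpoint $e$, with $i\to\infty$. Then $f_a^{k(e)}(z)=\beta$. Also $f_a^{k(e)-1}(z)\neq\beta$, because the local inverse branch at $\beta$ preserves the tails.

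By \eqref{eq.infty}, the second case occurs for only finitely many $J$. So $(a,z)$ has infinitely many limit generations, contradicting Lemma \ref{lem.gen}.
\end{proof}

In particular, for $s\notin E_\theta$, the set $X_s$ is a continuum that is disjoint from all the graphs. It lies in $J(q)$. Indeed, if $q$ has a Siegel disk, then the invariant continuum $H$ meets each of its invariant circles. So $H$ contains the disk, and every bounded Fatou component of $q$ lies in some graph.

\section{Cubic Neutral Parameter Space}\label{sec.para}

Call a dyadic interval $J$ \emph{regular} if $0,\frac12\notin\overline J$. The following is the parameter puzzle of Yang and Zhang. They label pieces by the position of $\co$ rather than that of $c$, which shifts the labels by $\frac12$.

\begin{thm}[{\cite[\S5 and \S8]{YaZh}}]\label{thm.YZ}
Let $\theta$ be of bounded type, and let $J$ be a regular interval of depth $m$.
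\begin{enumerate}
\item[(i)] The set $\cY_J$ is a Jordan domain. Over it, $\Gamma_m\cup\{G\ge3^{-m}\}$ moves holomorphically, respecting the dynamics and the B\"ottcher coordinates.
\item[(ii)] Its boundary consists of an arc on which $G(c)=3^{-m}$, two segments of parameter rays, and an arc in $\cC(\theta)$. At the end $a_e$ of the last arc corresponding to $e\in\partial J$, the critical point $c$ is mapped to $\beta$ in exactly $k(e)$ steps. At every other point of this arc, $c$ has a finite generation $g$, and $2^g\overline J\cap\Lambda_\theta\neq\emptyset$.
\item[(iii)] Let $i>m+1$. The two parameters $a_e$, together with the boundary parameters for which $c$ has generation at least $i$ or potential in $(0,3^{-i}]$, form two arcs, one through each $a_e$. On the arc through $a_e$, we have $f^{k(e)}(c)\in T_{i-k(e)}$.
\end{enumerate}
\end{thm}

Passing to a further subsequence, we may assume that the limits
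$$
\cF_J:=\lim\overline{\cY_{n,J}},\qquad \cE_J:=\lim\partial\cY_{n,J},\qquad a_e:=\lim a_{n,e}
$$
exist for all regular $J$ and $e\in\partial J$, and that the arcs $\partial\cY_{n,J}\cap\cC(\theta_n)$ converge. The sets $\cF_J$ and $\cE_J$ are continua, and $\partial\cF_J\subset\cE_J$. By Lemma \ref{lem.stable}, $\cY_J$ is open and is contained in $\cF_J$.

\begin{lem}\label{lem.boundary}
Let $J$ be regular, and let $a\in\cE_J\cap\cC(\theta)$. Then one of the following holds:
\begin{enumerate}
\item[(i)] $a=a_e$ for an endpoint $e$ of $J$, and $c$ is mapped to a repelling fixed point in exactly $k(e)$ steps;
\item[(ii)] the pair $(a,c)$ has a limit generation that is at least $g(J)$.
\end{enumerate}
Moreover, $\cE_J\cap\cC(\theta)$ is connected.
\end{lem}

\begin{proof}
Let $e$ be an endpoint of $J$, and put $k:=k(e)\ge2$. We first study $a_e$. For this parameter, $f^k(c)$ is a fixed point $\beta$, which is the limit of the points $\beta_n$ of the maps $f_{n,a_{n,e}}$. So $\beta$ is not attracting, and $c$ is strictly preperiodic. By (F4) and (F5), both fixed rays land at repelling points and vary continuously. Hence $\beta$ is repelling, and a fixed ray lands at it. Since $f$ is injective near $\beta$, we have $f^{k-1}(c)\ne\beta$.

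By Lemma \ref{lem.hedgehog}, $c\notin H_{a_e}$, so $a_e\notin\cZ$. Let $\beta(b)$ be the continuation of $\beta$ to parameters $b$ near $a_e$. The function $f_b^k(c)-\beta(b)$ does not vanish identically, because $\cA\neq\emptyset$. So there are parameters arbitrarily close to $a_e$ for which $f_b^k(c)$ lies on the fixed ray. These lie in $\cA\subset\cU$, and therefore $a_e\in\cU$.

By Lemma \ref{lem.tame} and Lemma \ref{lem.stable}(i), the fixed bubble ray of $f_{a_e}$ converges to $\lim\beta_n=\beta$. As $v\ne\beta$, the graph $\Gamma_1$ is defined at $a_e$, and hence at all nearby parameters.

Choose a small $\varepsilon>0$, and then $\delta>0$ such that $|f_b^k(c)-\beta(b)|>2\delta$ on the circle $|b-a_e|=\varepsilon$. By Lemma \ref{lem.stable}, there is an $i$ with the following property. For all large $n$ and all $b$ on this circle, the tail $T_{i-k}$ of $f_{n,b}$ lies within $\delta$ of $\beta(b)$. So the arc of Theorem \ref{thm.YZ}(iii) through $a_{n,e}$ does not meet the circle. Being connected, it lies inside the circle.

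Now write $a=\lim a_n$ with $a_n\in\partial\cY_{n,J}$. The potential of $c$ for $f_{n,a_n}$ tends to $0$. If $c$ has the same generation for infinitely many $n$, then (ii) holds. Otherwise, $a_n$ lies on the arcs of Theorem \ref{thm.YZ}(iii) with $i\to\infty$, and the previous paragraph gives (i). In both cases $a$ belongs to the limit of the arcs $\partial\cY_{n,J}\cap\cC(\theta_n)$. This limit is a continuum in $\cE_J\cap\cC(\theta)$, so the two sets are equal.
\end{proof}

The next statement says that the parameter puzzle does not collapse in the limit.

\begin{prop}\label{prop.parapuzzle}
Let $s\notin E_\theta$. Then $\cX_s$ is a non-empty continuum, and $\cX_s=\bigcap_{J\ni s}\cF_J$. For each regular $J\ni s$, of depth $m$, there is a simply connected domain $\cW_J$ with
$$
\cX_s\subset\cW_J\subset\cY_J,\qquad \cW_J\cap\cA\neq\emptyset .
$$
Over $\cW_J$, the set $\Gamma_m\cup\{G\ge3^{-m}\}$ moves holomorphically, respecting the dynamics and the B\"ottcher coordinates.
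\end{prop}

\begin{proof}
Let $\cF:=\bigcap_{J\ni s}\cF_J$. This is a non-empty continuum in $\cC(\theta)$, and it contains $\cX_s$. Fix a regular $J\ni s$.

\smallskip\noindent\emph{Step 1: $\cF\cap\cE_J=\emptyset$.}
Suppose that $a$ lies in both sets, and let $s\in J'\subset J$. Then $a$ is a limit of points of $\overline{\cY_{n,J'}}$, and also a limit of points outside $\cY_{n,J'}$. So $a\in\cE_{J'}$. By \eqref{eq.infty}, case (i) of Lemma \ref{lem.boundary} holds for only finitely many $J'$. Hence $(a,c)$ has infinitely many limit generations, contradicting Lemma \ref{lem.gen}.

\smallskip\noindent\emph{Step 2: a base point.}
Let $\cW_J$ be the component of $\C\setminus\cE_J$ containing $\cF$. Each of its compact subsets lies in $\cY_{n,J}$ for large $n$. So it is a bounded, simply connected domain that is disjoint from $\cZ$. It contains $\cF_{J'}$ for small $J'\ni s$, and $\cF_{J'}$ meets $\cA$. Hence $\cW_J\subset\cU$.

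Choose $a_0\in\cW_J\cap\cA$ such that $G(c)<3^{-m}$ and the external angle of $\co$ is irrational. Then no ray of rational angle meets a precritical point. By Lemma \ref{lem.tame}, the fixed bubble ray converges to a repelling point. By (F4), (F5) and Lemma \ref{lem.stable}(i), a fixed ray lands at this point, since that is the case for $f_{n,a_0}$. So all the graphs of $f_{a_0}$ are defined. By Lemma \ref{lem.stable}(ii), $a_0\in\cY_J$.

\smallskip\noindent\emph{Step 3: the motion.}
Base the motions of Theorem \ref{thm.YZ}(i) at $a_0$, and extend them to $\C$. A subsequence converges to a holomorphic motion $h$ over $\cW_J$. It respects the dynamics on $\Gamma_m(a_0)$, it respects the B\"ottcher coordinates, and $h_a(H_{a_0})=H_a$. By Hurwitz's theorem, $v$ never lies in $h_a(\Gamma_{m-1}(a_0))$, and $c$ stays in $h_a(Y_J(a_0))$.

The multiplier of the fixed point $h_a(\beta)$ is holomorphic in $a$. Its modulus is at least $1$, and is greater than $1$ at $a_0$. So this point is repelling throughout $\cW_J$. It follows that $h_a(\Gamma_0(a_0))$ is the graph $\Gamma_0(a)$, and then by induction that $h_a(\Gamma_m(a_0))=\Gamma_m(a)$. Thus $\cW_J\subset\cY_J$. Since $J$ was arbitrary, $\cF\subset\cX_s$.
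\end{proof}

\section{Combinatorial Tools}\label{sec.tools}

Write $s=0.s_1s_2\ldots$ in base two. A \emph{border} of a finite word is a non-empty prefix that is also a suffix; the word itself counts. Let $N_r$ be the number of borders of $s_1\ldots s_r$. Equivalently, $N_r$ is the number of $j\in[0,r)$ such that $2^js$ and $s$ lie in the same dyadic interval of depth $r-j$.

\begin{lem}\label{lem.words}
Let $s$ be non-periodic with $\omega(s)\not\subset E_\theta$. Let $\cI$ be a family of dyadic intervals such that each angle outside $E_\theta$ lies in arbitrarily small members of $\cI$. Then there is $I\in\cI$ with
$$
\sum_{r\,:\,2^rs\in I}2^{-N_r}=\infty .
$$
\end{lem}

\begin{proof}
If $s$ is not recurrent, then proper borders have bounded length, so $N_r$ is bounded. Any $I\in\cI$ that meets $\omega(s)$ will do.

Let $s$ be recurrent. Choose $I_0\in\cI$ with $s\in I_0$ and $\overline{I_0}\cap(\Lambda_\theta\cup\{0\})=\emptyset$, and let $L$ be its depth. Call $r$ a \emph{visit} if $2^rs\in I_0$.

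\smallskip\noindent\emph{Case 1: the gaps between visits are unbounded.}
Given $T$, let $i\ge0$ be minimal such that none of $i+1,\dots,i+T$ is a visit. Let $r$ be the first visit with $r\ge i+T+L$. Suppose that $s_{j+1}\ldots s_r$ is a prefix of $s$.

If $0<j\le i$, then none of $i-j+1,\dots,i-j+T$ is a visit, contradicting the minimality of $i$. If $i<j\le r-L$, then $j$ is a visit, and so $i+T<j<i+T+L$. The remaining possibilities are $j=0$ and $r-L<j<r$. Hence $N_r\le2L$. Letting $T\to\infty$ gives infinitely many such visits $r$, and we take $I=I_0$.

\smallskip\noindent\emph{Case 2: the gaps are bounded.}
Then every angle in the closure of the orbit of $s$ enters $\overline{I_0}$ infinitely often, and so lies outside $E_\theta$. Hence finitely many members of $\cI$ cover the orbit. It suffices to prove that $\sum_r2^{-N_r}=\infty$.

Say that a prefix $u$ of $s$ is a \emph{child} of a prefix $w$ if $w$ is the longest proper border of $u$. Then $u$ has one more border than $w$. We claim that every non-empty prefix $w$ has at least two children.

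Cut the expansion of $s$ just before each occurrence of $w$, obtaining $R_1R_2R_3\ldots$. Since $s$ is not periodic, there is $j\ge1$ with $R_1=\dots=R_j\ne R_{j+1}$. A border longer than $w$ must begin at an occurrence of $w$. So $R_1w$ is a child of $w$. The prefix $R_1\ldots R_{j+1}w$ is also a child. Otherwise $R_{i+1}\ldots R_{j+1}w$ would be a prefix of $s$ for some $1\le i\le j$, which forces $R_{j+1}=R_{j+1-i}=R_1$. This proves the claim.

Starting from the prefix $s_1$, we get at least $2^k$ values of $r$ with $N_r=k+1$, for each $k\geq0$. So the series diverges.
\end{proof}

\begin{lem}\label{lem.dim}
The set of angles $s$ with $\omega(s)\subset E_\theta$ has Hausdorff dimension zero.
\end{lem}

\begin{proof}
By Poincar\'e recurrence, an invariant probability measure carried by $E_\theta$ is carried by $\Lambda_\theta\cup\{0\}$, so it has zero entropy. Thus all limits of the empirical measures of such an $s$ have zero entropy. By \cite[Thm.~2]{Bo}, the set of these $s$ has zero Bowen entropy. For the doubling map, this means zero Hausdorff dimension.
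\end{proof}

\section{Combinatorial Rigidity}\label{sec.rigidity}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Since $E_\theta$ does not contain $\omega(s)$, we have $s\notin E_\theta$. By Proposition \ref{prop.parapuzzle}, $\cX_s$ is a non-empty continuum. Fix $a_1\in\cX_s$. Write $Y(a):=\{G<1\}\setminus\Gamma_0(a)$ for the piece of depth $0$.

Let $\cI$ be the family of dyadic intervals $I$ with $Y_I(a_1)\Subset Y(a_1)$. By Lemma \ref{lem.nested}, we can apply Lemma \ref{lem.words} to $\cI$. Let $I$ be the resulting interval, and let $L$ be its depth. Choose a regular $J\ni s$ of depth at least $L$. Let $h$ be the motion over $\cW:=\cW_J$, based at $a_1$ and extended to $\C$. Set
$$
\chi_r(a):=h_a^{-1}\big(f_a^r(c)\big),\qquad a\in\cW .
$$
Consider only those $r$ for which $2^rs\in I$. By \eqref{eq.orbit}, $\chi_r(\cX_s)\subset Y_I(a_1)$. Let $\cP_r$ and $\cP_r'$ be the components of $\chi_r^{-1}(Y(a_1))$ and $\chi_r^{-1}(Y_I(a_1))$ that contain $\cX_s$.

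\smallskip\noindent\emph{Step 1: properness and nesting.}
For $a\in\cP_r$, we have $G(c)<3^{-r}$, and $f_a^j(c)\notin\Gamma_0$ for $j\le r$. Since $\Gamma_l\subset f^{-l}(\Gamma_0)$, the graph $\Gamma_r(a)$ is defined. The label of the sector containing $c$ is locally constant, by Lemma \ref{lem.stable}. So $\cP_r\subset\cY_{J_r}\subset\cF_{J_r}$, where $J_r\ni s$ has depth $r$.

By Proposition \ref{prop.parapuzzle}, all $\cP_r$ with $r$ large lie in one compact subset of $\cW$. For these $r$, the map $\chi_r:\cP_r\to Y(a_1)$ is proper. By (F2), it is $K$-quasiregular, with $K$ independent of $r$.

If $r'\ge r+L$ and $a\in\cP_{r'}$, then $f_a^r(c)$ avoids $\Gamma_L$ and has potential less than $3^{-L}$. By connectedness,
\begin{equation}\label{eq.nest}
\cP_{r'}\subset\cP_r'\qquad\text{for }r'\geq r+L.
\end{equation}

\smallskip\noindent\emph{Step 2: the degree of $\chi_r$ on $\cP_r$ is at most $2^{N_r}$.}
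For $a\in\cP_r$, let $P(a)$ be the component of $f_a^{-r}(Y(a))$ containing $\co$. For $0\le j<r$, the domain $f_{a_1}^j(P(a_1))$ lies in a single sector of depth $r-j$, and it does not contain $1$. By \eqref{eq.orbit}, it can contain $c$ only if $2^js$ and $s$ lie in the same dyadic interval of depth $r-j$. So $f_{a_1}^r$ has degree at most $2^{N_r}$ on $P(a_1)$.

The motion of $\Gamma_0$ lifts locally over $\cP_r$ to a motion of $f_a^{-r}(\Gamma_0)$. This is because the orbit of $c$ avoids $\Gamma_0$ up to time $r$, while the orbit of $1$ moves with $\Gamma_0$. Hence the set $\Theta$ of angles of the external rays that enter $P(a)$ at potential $3^{-r}$ does not depend on $a\in\cP_r$. (We use the actual external angles here, with a continuous choice of $\phi_a$ over $\cW$.) Each angle has at most $2^{N_r}$ preimages in $\Theta$ under multiplication by $3^r$.

Let $z$ be a point on one of the rays bounding $Y_I(a_1)$, and suppose that $a\in\cP_r$ satisfies $\chi_r(a)=z$. Then $f_a^r(\co)=h_a(z)$ has the same potential and the same angle as $z$. The angle of $\co$ lies in $\Theta$. This leaves at most $2^{N_r}$ possible values for $\phi_a(\co)$. By (F1), there are at most $2^{N_r}$ such parameters. This holds for infinitely many $z$, and $\chi_r|\cP_r$ has finitely many branch values. The bound on the degree follows.

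\smallskip\noindent\emph{Step 3: divergence.}
Let $\delta$ be the distance from $Y_I(a_1)$ to $\partial Y(a_1)$. The map $\chi_r$ takes every curve joining $\partial\cP_r'$ to $\partial\cP_r$ to a curve of length at least $\delta$. By Step 2, the family of such curves in $\cP_r\setminus\overline{\cP'_r}$ has extremal length at least
$$
\frac{\delta^2}{K\operatorname{area}(Y(a_1))}\,2^{-N_r}.
$$
The series in Lemma \ref{lem.words} still diverges when $r$ is restricted to a suitable residue class modulo $L$. For $r$ in this class, the sets $\cP_r\setminus\overline{\cP'_r}$ are disjoint by \eqref{eq.nest}. By the series law, the extremal distance from the continuum $\cX_s$ to $\partial\cW$ is infinite. So $\cX_s=\{a_1\}$.

\smallskip\noindent\emph{Step 4: local connectivity.}
The sets $\cF_{J'}$ with $J'\ni s$ are neighborhoods of $a_1$ that shrink to $a_1$. Since $\cC(\theta)$ is a continuum, every component of $\cF_{J'}\cap\cC(\theta)$ meets $\cE_{J'}$ when $J'$ is small. By Lemma \ref{lem.boundary}, $\cE_{J'}\cap\cC(\theta)$ is connected. Hence $\cF_{J'}\cap\cC(\theta)$ is connected.
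\end{proof}

For the angles in Theorem \ref{thm.main}, the set $X_s$ is also a point. Indeed, by Lemma \ref{lem.nested}, the orbit of $s$ enters some $I$ with $Y_I(0)\Subset Y(0)$ infinitely often. The map $q^r$ takes the piece of depth $r$ containing $X_s$ conformally onto $Y(0)$, so (F3) applies.

\section{The Model in the Parameter Plane}\label{sec.model}

It remains to consider the non-recurrent angles. We compare their classes directly with the Julia set of $q$.

\begin{prop}\label{prop.nonrec}
Let $s\in A_\theta$ be non-recurrent. Then there exist a dyadic interval $J\ni s$ to which $s$ never returns, a quasiconformal homeomorphism $\psi$ from a neighborhood of $\cX_s$ onto a neighborhood of $X_s$, and numbers $\varepsilon_r\to0$, such that the following holds for all $t\in A_\theta$ close to $s$.
\begin{enumerate}
\item[(i)] If $t$ never returns to $J$, then $\psi(\cX_t)=X_t$.
\item[(ii)] If $t$ first returns to $J$ at time $r$, then $\diam\big(\psi(\cX_t)\cup X_t\big)\le\varepsilon_r$.
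\end{enumerate}
\end{prop}

\begin{proof}
Choose a regular $J\ni s$, of depth $m$, to which $s$ never returns. By Lemma \ref{lem.nested}, we may assume that $Y_J(a)\Subset Y(a)$ for one $a\in\cX_s$. The same then holds for all $a\in\cW:=\cW_J$. Let $a_0\in\cW\cap\cA$ be the base point from the proof of Proposition \ref{prop.parapuzzle}, and let $h^0$ be the motion, extended to $\C$.

\smallskip\noindent\emph{Step 1: pulling back the motion.}
Define $h_a^{j+1}:=h_a^0$ on $\Gamma_m(a_0)\cup S_J(a_0)$. On every other sector $S_I(a_0)$ of depth $m$, set
$$
h_a^{j+1}:=\big(f_a|S_I(a)\big)^{-1}\circ h^j_a\circ f_{a_0}.
$$
By Lemma \ref{lem.sectors}, each $h^j$ is a holomorphic motion of $\C$ over $\cW$. Let $h$ be the limit of a subsequence, and put $\chi(a):=h_a^{-1}(\co)$.

Call a dyadic interval $J'\subset J$ of depth $m+k$ \emph{free} if $2^jJ'\cap J=\emptyset$ for $1\le j<k$. For such an interval, let $I:=J'+\frac12$. None of $I,2I,\dots,2^{k-1}I$ meets $J$. So for every $a\in\cW$, we can pull back the piece $Y_{2^kI}(a)$ by the conformal branches on the corresponding sectors of depth $m$. Call the result $Z_I(a)$. By construction, $h_a(Z_I(a_0))=Z_I(a)$. By Lemma \ref{lem.sectors}, $Z_I(a)=Y_I(a)$ whenever $\Gamma_{m+k}(a)$ is defined. We claim that
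\begin{equation}\label{eq.holonomy}
\chi^{-1}\big(Y_{J'+1/2}(a_0)\big)=\cY_{J'}\cap\cW\qquad\text{for free }J'.
\end{equation}

If $a\in\cY_{J'}\cap\cW$, then $\co\in Y_I(a)$ by Lemma \ref{lem.sectors}. For the converse, suppose that $\co\in Z_I(a)$. By induction on $k$, the graph $\Gamma_{m+k-1}(a)$ is defined. Then $v\in f_a(Z_I(a))=Y_{2J'}(a)$. So $\Gamma_{m+k}(a)$ is defined, and $c$ lies in $Y_{J'}(a)$ or in $Y_{J'+1/2}(a)$. Since $c\in S_J(a)$, the first alternative holds. This proves \eqref{eq.holonomy}.

\smallskip\noindent\emph{Step 2: $\chi$ is a homeomorphism near $\cX_s$.}
All dyadic intervals $J'$ with $s\in J'\subset J$ are free. Choose one so small that $\cF_{J'}\subset\cW$. By \eqref{eq.holonomy} and (F2), the map $\chi:\cY_{J'}\to Y_{J'+1/2}(a_0)$ is proper and quasiregular.

Take a smaller $J''\ni s$ with $\overline{J''}\subset J'$. The rays bounding $Y_{J''+1/2}(a_0)$ are pullbacks of rays of $\Gamma_m$ by the branches above. So $h_a$ preserves their angles and potentials. By (F1), each point on them has at most one preimage under $\chi$. Hence $\chi$ has degree one on $\cY_{J'}$, and it is a quasiconformal homeomorphism there.

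\smallskip\noindent\emph{Step 3: straightening.}
Let $K^*$ be the filled Julia set of the quadratic-like restriction of $f_{a_0}$ in (F1). Let $\xi$ be a quasiconformal homeomorphism of $\C$ that restricts near $K^*$ to a hybrid conjugacy with $q$. It takes $H_{a_0}$ to $H$. Hence it takes $\Gamma_l(a_0)\cap K^*$ to $\Gamma_l(0)\cap K(q)$ for each $l$.

The rays of $\Gamma_l(a_0)$ are taken to curves in $\C\setminus K(q)$ that land at preimages of the $\beta$-fixed point of $q$. Only one external ray of $q$ lands at each of these points. By Lindel\"of's theorem, the curves are homotopic to these rays in the complement of $K(q)$. So they divide $K(q)$ in the same way, and
\begin{equation}\label{eq.straighten}
\xi\big(K^*\cap S_I(a_0)\big)=K(q)\cap S_I(0)\qquad\text{for every dyadic interval }I.
\end{equation}

For $f_{a_0}$, the set $\Gamma_m\cap\{G<G(c)\}$ is connected. So it misses the component of $\{G<G(c)\}$ that does not contain $1$. This component has $c$ on its boundary, and therefore lies in $S_J(a_0)$. Consequently, every bounded orbit that avoids $S_J(a_0)$ lies in $K^*$.

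\smallskip\noindent\emph{Step 4: conclusion.}
The involution $\iota(z):=2-z$ takes $S_I(0)$ to $S_{I+1/2}(0)$. Set $\psi:=\iota\circ\xi\circ\chi$ on $\cY_{J'}$, and let $t\in A_\theta\cap J'$.

Suppose that $t$ never returns to $J$. By \eqref{eq.holonomy}, $\chi(\cX_t)$ is the intersection of the pieces $Y_I(a_0)$ with $I\ni t+\frac12$. Its points have bounded orbits that avoid $S_J(a_0)$, so they lie in $K^*$. Now \eqref{eq.straighten} gives (i).

Suppose that $t$ first returns at time $r$. The interval of depth $m+r$ containing $t$ is free. Let $I$ be its translate by $\frac12$. By \eqref{eq.holonomy} and \eqref{eq.straighten}, both $\chi(\cX_t)$ and $\xi^{-1}(\iota(X_t))$ lie in $Y_I(a_0)$. The map $f_{a_0}^r$ takes this piece conformally onto $Y_J(a_0)\Subset Y(a_0)$. All pullbacks of $Y(a_0)$ have uniformly bounded degree, because $c$ escapes and the orbit of $1$ avoids $Y(a_0)$. By (F3), $\diam Y_I(a_0)$ tends to $0$ as $r\to\infty$, uniformly in $t$. This gives (ii).
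\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.model}]
Call an angle \emph{rigid} if it satisfies the hypothesis of Theorem \ref{thm.main}. For a rigid angle $s$, both $\cX_s$ and $X_s$ are points, and we let $\Psi$ take the first to the second. Every other angle in $A_\theta$ is non-recurrent. Strictly preperiodic angles that are not dyadic are rigid, so the points $X_s$ with $s$ rigid are dense in $J(q)$.

Let $s\in A_\theta$ be non-recurrent, and take $J$ and $\psi$ from Proposition \ref{prop.nonrec}. Let $t\in A_\theta$ be an angle close to $s$ that never returns to $J$, and let $a\in\cX_t$. If $t_i\to t$, then the first return times of $t_i$ to $J$ tend to infinity (they may be infinite). So for rigid $t_i\to t$, with $\cX_{t_i}=\{a_i\}$, we have $|\psi(a_i)-\Psi(a_i)|\to0$.

By density, we can choose rigid $t_i$ with $X_{t_i}\to\psi(a)$. Then $t_i\to t$, and hence $a_i\to a$. Thus parameters with rigid addresses accumulate at $a$, and $\psi(a)$ is the limit of $\Psi$ along any sequence of them converging to $a$. In particular, $\psi|\cX_t$ does not depend on $s$, $J$ or $a_0$. We define $\Psi:=\psi$ on $\cX_t$. This makes $\Psi$ a bijection with $\Psi(\cX_s)=X_s$ for all $s\in A_\theta$.

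Suppose that $s$ is rigid. The sets $\cY_J$ and $Y_J(0)$ with $J\ni s$ form neighborhood bases of $\cX_s$ and $X_s$, and $\Psi$ matches their intersections with its domain and range. So $\Psi$ and $\Psi^{-1}$ are continuous at these points.

Suppose that $s$ is non-recurrent. If a sequence in the domain of $\Psi$ converges to a point of $\cX_s$, or a sequence in the range converges to a point of $X_s$, then the corresponding angles converge to $s$. By Proposition \ref{prop.nonrec}, $\Psi-\psi$ tends to $0$ uniformly on $\cX_t$ as $t\to s$. Since $\psi$ is a homeomorphism that agrees with $\Psi$ on $\cX_s$, both $\Psi$ and $\Psi^{-1}$ are continuous here as well.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.main}]
If $J(q)$ is locally connected, then each point of $X_s\subset J(q)$ is the landing point of an external ray. This ray lies in $S_J(0)$ for every $J\ni s$, so its angle is $s$. Hence $X_s$ is a point, and by Theorem \ref{thm.model} so is $\cX_s$.
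\end{proof}

\end{document}
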